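\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Bit-Probe Membership Schemes\\ based on Designs and Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A membership scheme stores a set of at most $n$ elements from a universe of size $m$, so that membership of any element is decided by reading $t$ bits adaptively. The smallest case in which the optimal space is unknown is $n=t=2$. In 2001, Radhakrishnan, Raman, and Rao gave a scheme with $O(m^{2/3})$ bits for this case and conjectured that it is optimal. We disprove the conjecture by an explicit scheme with $O(m^{11/17})$ bits. The scheme is based on a lift of a transversal design, from which one small configuration is excluded by means of a cubic norm form. For more probes, we prove that the optimal space is $m^{1/t+o(1)}$ for all fixed $n$ and $t$ with $2^{t-1}\geq (n^2-1)(t-1)$. This determines the exponent for two elements and every $t\geq 5$, and for $n$ elements and all but $O(\log n)$ values of $t$.
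\end{abstract}

\section{Introduction}
\label{sec:intro}

In the static membership problem, a small subset $S$ of a large universe is kept in memory, and queries of the form ``is $x$ in $S$?'' have to be answered. The characteristic vector of $S$ answers a query with a single bit, but it is as long as the universe. A list of the elements of $S$ is short, but a query reads many of its bits. The trade-off between these two costs was studied by Buhrman, Miltersen, Radhakrishnan, and Venkatesh~\cite{BMRV}; a survey is given in~\cite{NRR}.

An $(m,n,s,t)$ \emph{scheme} for a universe $U$ of size $m$ consists of
\begin{itemize}
\item a map which assigns a word of $\{0,1\}^s$ to each $S\subseteq U$ with $|S|\leq n$;
\item for each $x\in U$, a deterministic decision tree of depth at most $t$ which accepts the word of $S$ if and only if $x\in S$.
\end{itemize}
The reading of one bit is called a \emph{probe}. Probes are adaptive, i.e., the address of a probe may depend on the bits read before it. The least $s$ for which an $(m,n,s,t)$ scheme exists is denoted by $s(m,n,t)$. In all the estimates of this function, $n$ and $t$ are fixed and $m$ tends to infinity.

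Two lower bounds are relevant for us. The first is the information-theoretic bound of~\cite{BMRV},
\begin{equation}
\label{eq:info}
s(m,n,t)=\Omega(m^{1/t}).
\end{equation}
The second, due to Garg and Radhakrishnan~\cite{GR}, applies when $t\geq 3$ and $n\geq 4^t$:
\begin{equation}
\label{eq:GR}
s(m,n,t)=\Omega\left(m^{\frac{1}{t-1}\left(1-\frac{4^t}{n}\right)}\right).
\end{equation}

For $n=1$ the bound in~(\ref{eq:info}) is tight. For $n=t=2$, Radhakrishnan, Raman, and Rao~\cite{RRR} constructed a scheme with $O(m^{2/3})$ bits and conjectured (see also~\cite{BKS}) that
\begin{equation}
\label{eq:conj}
s(m,2,2)=\Omega(m^{2/3}).
\end{equation}
Radhakrishnan, Shah, and Shannigrahi~\cite{RSS} proved that $s(m,2,2)=\Omega(m^{4/7})$. The conjecture was confirmed for a restricted class of schemes by Kesh and Sharma~\cite{KS}, and this class was studied further in~\cite{AKS}. For three elements it is known that $s(m,3,2)=\Theta(m^{2/3})$~\cite{BK,Kesh}. Two-probe schemes for larger sets were obtained from graphs of large girth in~\cite{AF,GR,DPR}.

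Schemes for small sets with more than two probes were given in~\cite{RSS,LMNR,DRV}. Their space has the form $O(m^{1/(t-\epsilon)})$, where $\epsilon=\epsilon(n,t)$ is positive for $n\geq 2$. In particular, Lewenstein, Munro, Nicholson, and Raman~\cite{LMNR} obtained $\epsilon=2^{2-t}$ for $n=2$ and $t\geq 3$. To our knowledge, the exponent in~(\ref{eq:info}) was not known to be attained for any $n,t\geq 2$.

In this paper we disprove~(\ref{eq:conj}), and we show that the exponent in~(\ref{eq:info}) is attained once $t$ is about $2\log n$. Our approach resembles the work of Silberstein and Etzion~\cite{SE} on fractional repetition codes. There, symbols are placed on the edges of a graph or on the blocks of a design, and what can be recovered from $k$ nodes is read off from the substructures induced on $k$ points. A storage problem thus becomes a problem of excluding small dense configurations, which is solved with Tur\'an graphs, graphs of large girth, and transversal designs. Here the elements of the universe are the blocks, the memory bits are the points, and the configurations to be excluded are those which force a wrong answer. Descriptions of two-probe schemes by graphs were used earlier in~\cite{AF,RSS,GR,DPR}. The new ingredient for two probes is a design which has many short cycles, and in which none of them prevents the storage of a pair.

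Section~\ref{sec:prelim} contains the definitions of the structures that we use and of the schemes based on them. In Section~\ref{sec:two} we consider two probes. We identify a configuration whose absence allows any pair to be stored, construct designs without it, and deduce that $s(m,2,2)=O(m^{11/17})$ (Theorem~\ref{thm:two}). In Section~\ref{sec:many} we consider more probes and prove that $s(m,n,t)=m^{1/t+o(1)}$ whenever $2^{t-1}\geq(n^2-1)(t-1)$ (Theorem~\ref{thm:many}). The cases which remain open are listed in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

This section introduces the objects from which our schemes are built. We write $[n]=\{1,\ldots,n\}$, and logarithms are to the base 2.

\subsection{Transversal Systems and Designs}

A \emph{transversal system} consists of pairwise disjoint finite sets, called \emph{groups}, whose members are called \emph{points}, and a set $\cB$ of \emph{blocks}, each containing exactly one point of every group. Two points from different groups are \emph{adjacent} if some block contains both. A point is \emph{covered} by $S\subseteq\cB$ if it belongs to a block of $S$.

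A transversal system is a \emph{partial transversal design} if any two points lie in at most one block. It is a \emph{transversal design} if any two points from different groups lie in exactly one block. For example, if $V$ is a finite abelian group, then the triples $(a,b,c)$ with $a+b+c=0$ form a transversal design whose three groups are copies of $V$.

\subsection{Cubic Forms and Spheres}

Let $V=\F_q^d$. A \emph{cubic form} $N:V\to\F_q$ is given by a homogeneous polynomial of degree three. It is \emph{anisotropic} if $N(a)\neq 0$ for all $a\neq 0$. Its \emph{polarization} is
\begin{equation}
\label{eq:polar}
T(a,b,c)=N(a+b+c)-N(a+b)-N(a+c)-N(b+c)+N(a)+N(b)+N(c).
\end{equation}

\begin{lemma}
\label{lm:cubic}
The polarization of a cubic form is symmetric and trilinear, and it satisfies
\begin{equation}
\label{eq:identity}
T(a,b,a+b)=2\bigl(N(a+b)-N(a)-N(b)\bigr).
\end{equation}
For $d=3$ and any prime power $q$ there exists an anisotropic cubic form.
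\end{lemma}

\begin{proof}
Symmetry is clear. If $N$ is a monomial, then after expanding~(\ref{eq:polar}) the only terms which survive are those with one factor from each of $a$, $b$, and $c$. Hence $T$ is trilinear. Substituting $c=-a-b$ in~(\ref{eq:polar}), and using $N(-v)=-N(v)$, gives~(\ref{eq:identity}).

Identify $\F_q^3$ with $\F_{q^3}$, and let $N(a)$ be the norm of $a$, i.e., the determinant of the $\F_q$-linear map $v\mapsto av$. This is a cubic form, and the map is invertible for $a\neq 0$.
\end{proof}

We denote by $V^*$ the space of linear functionals on $V$, and by $T_{a,b}\in V^*$ the functional $c\mapsto T(a,b,c)$.

For real vectors, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean length and inner product. The next lemma is the pigeonhole step of Behrend's construction~\cite{Behrend}. It holds since $|p|^2\in[dh^2]$ for all $p\in[h]^d$.

\begin{lemma}
\label{lm:sphere}
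For any positive integers $d$ and $h$, there is a set $P\subseteq[h]^d$ of at least $h^{d-2}/d$ vectors, all of the same length.
\end{lemma}

\subsection{Schemes based on Transversal Systems}
\label{subsec:schemes}

Let $t\geq 2$, $\tau=t-1$, and $r=2^{\tau}$. Let $\cD$ be a transversal system with groups $A_1,\ldots,A_\tau,B_0,\ldots,B_{r-1}$. In the scheme \emph{based on} $\cD$, the universe is the set of blocks, and the memory has one bit for each point. To answer a query for a block $x$, we read the bits at the points of $x$ in $A_1,\ldots,A_\tau$. These bits are the binary digits of an integer $\sigma$, $0\leq\sigma<r$. We then read the bit at the point of $x$ in $B_\sigma$, and accept if it is 1.

A set $S$ of blocks \emph{can be stored} if there is an assignment to the memory for which the accepted blocks are exactly those of $S$. If every set of at most $n$ blocks can be stored, then $s(m,n,t)$ is at most the number of points of $\cD$, for every $m\leq|\cB|$.

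\section{Schemes with Two Probes}
\label{sec:two}

In this section $t=2$, and the three groups are denoted by $A$, $B$, and $C$. The bit at a point $\alpha\in A$ \emph{directs} $\alpha$ either to $B$ or to $C$, and every block through $\alpha$ \emph{reads} its point in that group. A set $S$ can be stored whenever the points of $A$ can be directed so that no block outside $S$ reads the same point as a block of $S$. Indeed, we then write 1 at the points read by the blocks of $S$, and 0 at all the other points of $B\cup C$.

A pair $(\beta,\gamma)\in B\times C$ is \emph{linked} if some point of $A$ is adjacent to both $\beta$ and $\gamma$. A partial transversal design is \emph{separated} if any two blocks $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$ with $\alpha\neq\alpha'$ satisfy the following condition:
\begin{equation}
\label{eq:sep}
\text{if $\alpha'$ is adjacent to $\beta$ and $\alpha$ is adjacent to $\gamma'$, then $(\beta',\gamma)$ is not linked.}
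\end{equation}
This condition excludes a configuration on at most seven points. Our first lemma shows that nothing else has to be excluded.

\begin{lemma}
\label{lm:store}
In the scheme based on a separated design, every set of at most two blocks can be stored.
\end{lemma}

\begin{proof}
The empty set is stored by the all-zero word. Let $S=\{x,y\}$, where $x=(\alpha,\beta,\gamma)$ and $y=(\alpha',\beta',\gamma')$ may coincide. There are three cases.

\emph{Case 1:} either $\alpha=\alpha'$, or $\alpha'$ is not adjacent to $\beta$ and $\alpha$ is not adjacent to $\beta'$. Direct $\alpha$ and $\alpha'$ to $B$, and all the other points of $A$ to $C$. A block which reads $\beta$ contains $\alpha$ or $\alpha'$. By the assumption it contains $\alpha$, and hence it is $x$. In the same way, only $y$ reads $\beta'$.

\emph{Case 2:} $\alpha'$ is not adjacent to $\gamma$ and $\alpha$ is not adjacent to $\gamma'$. We argue as in Case~1, with $B$ and $C$ interchanged.

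\emph{Case 3:} neither of the previous cases holds. Then $\alpha\neq\alpha'$, and after exchanging $x$ and $y$ if necessary, $\alpha'$ is adjacent to $\beta$.

Suppose that $\alpha'$ is also adjacent to $\gamma$, and let $y^*=(\alpha',\beta^*,\gamma)$ be the block through these two points. Since $\alpha$ is adjacent to $\gamma$, condition~(\ref{eq:sep}) for $x$ and $y^*$ says that $(\beta^*,\gamma)$ is not linked. But this pair is linked through $\alpha'$, a contradiction. Thus $\alpha'$ is not adjacent to $\gamma$. As Case~2 does not hold, $\alpha$ is adjacent to $\gamma'$, and by~(\ref{eq:sep}) the pair $(\beta',\gamma)$ is not linked.

Let $X$ and $Y$ be the sets of points of $A$ adjacent to $\gamma$ and to $\beta'$, respectively. These sets are disjoint, $\alpha\in X$, and $\alpha'\in Y$. Direct the points of $(X\setminus\{\alpha\})\cup\{\alpha'\}$ to $B$, and the remaining points of $A$ to $C$. The only point of $X$ directed to $C$ is $\alpha$, so $x$ is the unique block which reads $\gamma$. The only point of $Y$ directed to $B$ is $\alpha'$, so $y$ is the unique block which reads $\beta'$.
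\end{proof}

\subsection{Balancing the Groups}
\label{subsec:balance}

If $A$ is larger than the other two groups, then several copies of the design can share it. This device appears in~\cite{RRR,DPR}.

\begin{lemma}
\label{lm:copies}
If there is a separated design with $M$ blocks, $|B|=|C|$, and $|A|=L|B|$ for an integer $L$, then $s(LM,2,2)\leq 3|A|$.
\end{lemma}

\begin{proof}
Take the groups $A$, $B\times[L]$, and $C\times[L]$, and replace each block $(\alpha,\beta,\gamma)$ by the $L$ blocks $(\alpha,(\beta,i),(\gamma,i))$, $i\in[L]$. This is a partial transversal design with $3|A|$ points and $LM$ blocks. Deleting the index $i$ fixes the points of $A$, and maps blocks to blocks, adjacent points to adjacent points, and linked pairs to linked pairs. A violation of~(\ref{eq:sep}) would therefore give a violation in the original design. The claim now follows from Lemma~\ref{lm:store}.
\end{proof}

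\begin{example}
\label{ex:bipartite}
Let $B$ and $C$ be the two sides of the complete bipartite graph $K_{h,h}$, let $A$ be its set of edges, and let each block consist of an edge and its two endpoints. The hypothesis of~(\ref{eq:sep}) never holds, as two distinct edges cannot share both endpoints. Lemma~\ref{lm:copies} gives $s(h^3,2,2)\leq 3h^2$, which is the known exponent $2/3$ of~\cite{RRR,DPR}.
\end{example}

\begin{remark}
\label{rem:barrier}
Suppose that the hypothesis of~(\ref{eq:sep}) never holds. Then each pair of $B\times C$ is linked through at most one point of $A$. If $\deg(\alpha)$ is the number of blocks through $\alpha$, then $\sum_{\alpha\in A}\deg(\alpha)^2\leq|B||C|$, and the Cauchy--Schwarz inequality gives $|\cB|^2\leq|A||B||C|$. Hence, to go below the exponent $2/3$, the cycles $\alpha,\beta,\alpha',\gamma'$ must be allowed.
\end{remark}

\subsection{Separated Designs Based on Cubic Forms}
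\label{subsec:construction}

We start from the transversal design $a+b+c=0$ and attach further coordinates to its points. Defining incidence by a triangular system of equations is familiar from the graphs of Lazebnik and Ustimenko~\cite{LU}, and norms were used to exclude subgraphs by Koll\'ar, R\'onyai, and Szab\'o~\cite{KRS}. Our coordinates are chosen so that $N(a+b+c)$ can be computed from a linked pair in two different ways. A pair for which the two results differ is then not linked.

Let $q$ be an odd prime power, and let $N$ be an anisotropic cubic form on $V=\F_q^d$ with polarization $T$. Let
\[
A=V\times V^*\times V^*\times\F_q\times\F_q,
\]
and let $B$ and $C$ be two disjoint copies of $V\times V^*\times\F_q\times\F_q$. For $\alpha=(a,f,g,\mu,\nu)\in A$ and $b,c\in V$, define
\begin{align}
\beta_\alpha(b)&=\bigl(b,\;\; f+T_{a,b},\;\; \mu+N(a+b),\;\; N(a+b)-N(a)-g(b)-\nu\bigr)\in B, \label{eq:beta}\\
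\gamma_\alpha(c)&=\bigl(c,\;\; g+T_{a,c},\;\; \nu+N(a+c),\;\; N(a+c)-N(a)-f(c)-\mu\bigr)\in C. \label{eq:gamma}
\end{align}
The blocks of the system $\cD_N$ are the triples
\[
\bigl(\alpha,\ \beta_\alpha(b),\ \gamma_\alpha(c)\bigr),\qquad \alpha=(a,f,g,\mu,\nu)\in A,\quad a+b+c=0.
\]
Thus, the points adjacent to $\alpha$ are exactly the points $\beta_\alpha(b)$, $b\in V$, and $\gamma_\alpha(c)$, $c\in V$.

\begin{lemma}
\label{lm:partial}
A point $\alpha\in A$ is determined by its first coordinate together with any one adjacent point of $B$ and any one adjacent point of $C$. The system $\cD_N$ is a partial transversal design with $|A|=q^{3d+2}$, $|B|=|C|=q^{2d+2}$, and $q^{4d+2}$ blocks.
\end{lemma}

\begin{proof}
Given $a$, the first three coordinates of $\beta_\alpha(b)$ determine $f$ and $\mu$, and the first three coordinates of $\gamma_\alpha(c)$ determine $g$ and $\nu$. This proves the first claim.

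Any two points of a block give two of $a,b,c$, and hence all three. If $\alpha$ is not one of the two points, then it is determined by the first claim. Hence the two points determine the block. Finally, each point of $A$ lies in $q^d$ blocks.
\end{proof}

For $\beta=(b,F,u_1,u_2)\in B$ and $\gamma=(c,G,w_1,w_2)\in C$, define
\begin{align*}
\Phi(\beta,\gamma)&=F(c)+u_1+w_2+N(b+c)-N(b)-N(c),\\
\Psi(\beta,\gamma)&=G(b)+w_1+u_2+N(b+c)-N(b)-N(c).
\end{align*}
Their difference is
\begin{equation}
\label{eq:H}
H(\beta,\gamma)=\Phi(\beta,\gamma)-\Psi(\beta,\gamma)=F(c)-G(b)+(u_1-u_2)-(w_1-w_2).
\end{equation}

\begin{lemma}
\label{lm:linked}
For every $\alpha=(a,f,g,\mu,\nu)\in A$ and all $b,c\in V$,
\[
\Phi\bigl(\beta_\alpha(b),\gamma_\alpha(c)\bigr)=\Psi\bigl(\beta_\alpha(b),\gamma_\alpha(c)\bigr)=N(a+b+c).
\]
In particular, $H$ vanishes on every linked pair.
\end{lemma}

\begin{proof}
When~(\ref{eq:beta}) and~(\ref{eq:gamma}) are substituted in $\Phi$, the terms $f(c)$ and $\mu$ cancel. When they are substituted in $\Psi$, the terms $g(b)$ and $\nu$ cancel. In both cases what remains is
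\[
T(a,b,c)+N(a+b)+N(a+c)+N(b+c)-N(a)-N(b)-N(c),
\]
which equals $N(a+b+c)$ by~(\ref{eq:polar}).
\end{proof}

\begin{theorem}
\label{thm:separated}
The design $\cD_N$ is separated.
\end{theorem}

\begin{proof}
Let $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$ be blocks such that $\alpha\neq\alpha'$, $\alpha'$ is adjacent to $\beta$, and $\alpha$ is adjacent to $\gamma'$. Let $(a,b,c)$ and $(a',b',c')$ be the first coordinates of their points, so that $a+b+c=a'+b'+c'=0$. We have
\begin{equation}
\label{eq:points}
\beta=\beta_\alpha(b)=\beta_{\alpha'}(b),\qquad
\gamma'=\gamma_\alpha(c')=\gamma_{\alpha'}(c'),\qquad
\beta'=\beta_{\alpha'}(b'),\qquad
\gamma=\gamma_\alpha(c).
\end{equation}
Put $\Delta=a'-a$. Both $\alpha$ and $\alpha'$ are adjacent to $\beta$ and $\gamma'$, so $\Delta\neq 0$ by Lemma~\ref{lm:partial}. Put also $z=a+b+c'$. Then
\[
z=c'-c,\qquad z+\Delta=a'+b+c'=b-b'.
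\]
We evaluate $\Phi(\beta,\gamma')$ by Lemma~\ref{lm:linked}, once with $\alpha$ and once with $\alpha'$, and obtain
\begin{equation}
\label{eq:equalnorms}
N(z)=N(z+\Delta).
\end{equation}

Let $F,F',G,G'$ be the second coordinates of $\beta,\beta',\gamma,\gamma'$, respectively. The pairs $(\beta,\gamma)$, $(\beta',\gamma')$, and $(\beta,\gamma')$ are linked, so $H$ vanishes on them. Therefore, by~(\ref{eq:H}),
\begin{align*}
H(\beta',\gamma)&=H(\beta',\gamma)-H(\beta,\gamma)-H(\beta',\gamma')+H(\beta,\gamma')\\
&=(F'-F)(c-c')-(G-G')(b'-b).
\end{align*}
By~(\ref{eq:points}), both $\beta$ and $\beta'$ are given by~(\ref{eq:beta}) with $\alpha'$, and hence $F'-F=T_{a',\,b'-b}$. Both $\gamma$ and $\gamma'$ are given by~(\ref{eq:gamma}) with $\alpha$, and hence $G-G'=T_{a,\,c-c'}$. Using Lemma~\ref{lm:cubic} and then~(\ref{eq:equalnorms}), we get
\begin{align*}
H(\beta',\gamma)&=T(a'-a,\,b'-b,\,c-c')=T(\Delta,\,z,\,z+\Delta)\\
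&=2\bigl(N(z+\Delta)-N(z)-N(\Delta)\bigr)=-2N(\Delta).
\end{align*}
This is nonzero, since $q$ is odd, $N$ is anisotropic, and $\Delta\neq 0$. By Lemma~\ref{lm:linked}, the pair $(\beta',\gamma)$ is not linked.
\end{proof}

\subsection{The Space for Two Elements}

\begin{theorem}
\label{thm:two}
For every odd prime power $q$ there is an explicit $(q^{17},2,3q^{11},2)$ scheme. Consequently,
\[
s(m,2,2)\leq(3+o(1))\,m^{11/17},
\]
and the conjecture in~(\ref{eq:conj}) is false.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:partial} and Theorem~\ref{thm:separated}, we can apply Lemma~\ref{lm:copies} to $\cD_N$ with $L=q^d$. This gives
\begin{equation}
\label{eq:generald}
s(q^{5d+2},2,2)\leq 3q^{3d+2}.
\end{equation}
By Lemma~\ref{lm:cubic} we may take $d=3$. For a general $m$, let $q$ be the least odd prime with $q^{17}\geq m$. By the prime number theorem, $q=(1+o(1))m^{1/17}$. Finally, $\frac{11}{17}=\frac23-\frac1{51}$.
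\end{proof}

In this scheme an element is a triple $(\alpha,b,i)$, and its three addresses are computed from~(\ref{eq:beta}) and~(\ref{eq:gamma}) with a constant number of operations in $\F_q$. Theorem~\ref{thm:two} and the bound $s(m,3,2)=\Omega(m^{2/3})$ of Kesh~\cite{Kesh} show that two elements need polynomially less space than three.

\begin{corollary}
$s(m,3,2)/s(m,2,2)=\Omega(m^{1/51})$.
\end{corollary}

\begin{example}
For $q=3$ the universe has $3^{17}=129{,}140{,}163$ elements, and the scheme uses $3^{12}=531{,}441$ bits. The scheme of Example~\ref{ex:bipartite} needs more than $766{,}000$ bits for this universe.
\end{example}

\begin{remark}
The exponent $\frac{3d+2}{5d+2}$ in~(\ref{eq:generald}) is below $2/3$ exactly when $d\geq 3$. By Chevalley's theorem~\cite[Ch.~6]{LN}, a cubic form over a finite field in more than three variables has a nontrivial zero. Hence $d=3$ is the only dimension in which the construction improves on Example~\ref{ex:bipartite}.
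\end{remark}

\section{Schemes with $t>2$ Probes}
\label{sec:many}

In this section we use the notation $\tau=t-1$ and $r=2^\tau$ of Subsection~\ref{subsec:schemes}. With more probes there are many groups $B_\sigma$ to choose from, and all of $S$ can be stored in one of them. Letting the first probes select a table for the last one follows~\cite{RSS,LMNR}. The requirement on the system is again a statement about small induced substructures.

\begin{lemma}
\label{lm:induced}
Let $S$ be a set of blocks. Suppose that there is an index $\sigma$ such that no block outside $S$ has all of its $t$ points in $A_1,\ldots,A_\tau,B_\sigma$ covered by $S$. Then $S$ can be stored.
\end{lemma}

\begin{proof}
In $A_j$, write the $j$th binary digit of $\sigma$ at the points covered by $S$, and its complement at the other points. In $B_\sigma$, write 1 exactly at the points covered by $S$. Write 0 everywhere else. A block is accepted if and only if its points in $A_1,\ldots,A_\tau,B_\sigma$ are all covered by $S$, i.e., if and only if it belongs to $S$.
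\end{proof}

\subsection{Transversal Systems Based on Spheres}

The following system extends the use of Behrend's spheres by Ruzsa and Szemer\'edi~\cite{RS}. Let $P\subseteq[h]^d$ be as in Lemma~\ref{lm:sphere}, let $\lambda^0,\ldots,\lambda^{r-1}\in\Z^\tau$, and let $\Lambda=1+\max_\sigma\sum_j|\lambda^\sigma_j|$. Each group $A_j$ is a copy of $[h]^d$, and each group $B_\sigma$ is a copy of $\{-\Lambda h,\ldots,\Lambda h\}^d$. The system $\cD_P$ has one block for each $(e_1,\ldots,e_\tau,p)\in([h]^d)^\tau\times P$. Its points are
\[
e_j\in A_j\quad(j\in[\tau]),\qquad p+\sum_{j=1}^{\tau}\lambda^\sigma_je_j\in B_\sigma\quad(0\leq\sigma<r).
\]

Let $x_i=(e_{i,1},\ldots,e_{i,\tau},p_i)$, $i\in[n]$, be tuples of vectors from $\R^d$. We call $\sigma$ \emph{bad} for $x_1,\ldots,x_n$ if there are $i\in[n]$ and a map $\varphi:[\tau]\to[n]$ such that the vectors $\delta_j=e_{i,j}-e_{\varphi(j),j}$, $j\in[\tau]$, are not all zero, and
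\begin{equation}
\label{eq:bad}
\Bigl|p_i+\sum_{j=1}^{\tau}\lambda^\sigma_j\delta_j\Bigr|=|p_i|.
\end{equation}
The pair $(i,\varphi)$ is called a \emph{witness} for $\sigma$.

\begin{lemma}
\label{lm:notbad}
If some $\sigma$ is not bad for the blocks $x_1,\ldots,x_n$ of $\cD_P$, then $S=\{x_1,\ldots,x_n\}$ can be stored.
\end{lemma}

\begin{proof}
Let $y=(e_1,\ldots,e_\tau,p)$ be a block whose points in $A_1,\ldots,A_\tau,B_\sigma$ are covered by $S$. Then there is a map $\varphi$ with $e_j=e_{\varphi(j),j}$ for all $j$, and $y$ shares its point in $B_\sigma$ with some $x_i$. Hence $p=p_i+\sum_j\lambda_j^\sigma\delta_j$. Since $p,p_i\in P$, equation~(\ref{eq:bad}) holds. As $\sigma$ is not bad, all the $\delta_j$ are zero, and so $y=x_i$. Now apply Lemma~\ref{lm:induced}.
\end{proof}

There are $n^{t}$ possible witnesses, which is more than the number of indices $\sigma$. Hence it is not enough to bound the number of bad indices for each witness separately. We use instead the fact that the quantities in~(\ref{eq:bad}) have only a few different orders of magnitude. This is expressed by the next lemma, whose proof is in the Appendix.

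\begin{lemma}
\label{lm:scales}
For every finite set $\cC\subseteq\R^w$ there is a constant $\Gamma\geq 1$ with the following property. If a seminorm $\|\cdot\|$ on $\R^w$ vanishes on $z$ linearly independent vectors of $\cC$, then there is a set $Y$ of at most $w-z$ positive numbers such that every positive value $\|c\|$, $c\in\cC$, lies in $[y,\Gamma y]$ for some $y\in Y$.
\end{lemma}

\begin{lemma}
\label{lm:fewbad}
For any $n\geq 2$ and $\tau\geq 1$ there are $\lambda^0,\ldots,\lambda^{r-1}\in\Z^\tau$, depending only on $n$ and $\tau$, such that for every $d$ and every $x_1,\ldots,x_n$, fewer than $(n^2-1)\tau$ indices are bad.
\end{lemma}

\begin{proof}
Let $w=(n-1)\tau$. Let $\varepsilon_{i,j}$, $2\leq i\leq n$, $j\in[\tau]$, be a basis of $\R^w$, and put $\varepsilon_{1,j}=0$. For $\ell\in\R^\tau$, $i\in[n]$, and $\varphi:[\tau]\to[n]$, let
\[
c(\ell,i,\varphi)=\sum_{j=1}^\tau\ell_j\bigl(\varepsilon_{i,j}-\varepsilon_{\varphi(j),j}\bigr).
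\]

\emph{Choice of the vectors.} We choose $\ell^0,\ldots,\ell^{r-1}\in\Z^\tau$ in turn. At step $\sigma$ we require, for every pair $(i,\varphi)$ and every subspace $W$ spanned by some (possibly none) of the vectors $c(\ell^{\sigma'},i',\varphi')$ with $\sigma'<\sigma$, that
\begin{equation}
\label{eq:generic}
c(\ell^\sigma,i,\varphi)\in W\quad\Longrightarrow\quad \varepsilon_{i,j}-\varepsilon_{\varphi(j),j}\in W\ \text{ for all } j\in[\tau].
\end{equation}
Each of these finitely many requirements either holds for all $\ell^\sigma$ or excludes a proper subspace of $\R^\tau$. Since $\Z^\tau$ is not contained in a finite union of proper subspaces, the choice is possible.

Let $\cC$ be the set of all the vectors $c(\ell^\sigma,i,\varphi)$, and let $\Gamma$ be the constant of Lemma~\ref{lm:scales} for $\cC$. Fix an integer $K>\Gamma^{2r}$, and put
\[
K_\sigma=K^{2^\sigma},\qquad \lambda^\sigma=K_\sigma\ell^\sigma .
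\]

Now let $x_1,\ldots,x_n$ be given, and let $M:\R^w\to\R^d$ be the linear map with $M\varepsilon_{i,j}=e_{i,j}-e_{1,j}$. For each bad $\sigma$, fix a witness $(i_\sigma,\varphi_\sigma)$ and put $c_\sigma=c(\ell^\sigma,i_\sigma,\varphi_\sigma)$. The sum in~(\ref{eq:bad}) equals $K_\sigma Mc_\sigma$. Squaring~(\ref{eq:bad}) and dividing by $K_\sigma$ gives
\begin{equation}
\label{eq:ratio}
K_\sigma|Mc_\sigma|^2=-2\langle Mc_\sigma,p_{i_\sigma}\rangle .
\end{equation}
We count two kinds of bad indices.

\emph{Bad indices with $Mc_\sigma=0$.} Let $z$ be their number. We claim that their vectors $c_\sigma$ are linearly independent. Otherwise, one of them lies in the span $W$ of those with smaller indices, and $W\subseteq\ker M$. By~(\ref{eq:generic}), all the vectors $\delta_j$ of its witness are then zero, contrary to the definition of a witness. In particular, $z\leq w$.

\emph{Bad indices with $Mc_\sigma\neq 0$.} Consider the $n+1$ seminorms
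\[
\|c\|_0=|Mc|,\qquad \|c\|_i=2|\langle Mc,p_i\rangle|\quad(i\in[n]).
\]
All of them vanish on the $z$ independent vectors found above. Let $Y_0,Y_1,\ldots,Y_n$ be the sets given for them by Lemma~\ref{lm:scales}. We form a bipartite multigraph whose left side is $Y_0$ and whose right side is the disjoint union of $Y_1,\ldots,Y_n$. It has at most $(n+1)(w-z)$ vertices.

For each bad $\sigma$ with $Mc_\sigma\neq0$, equation~(\ref{eq:ratio}) gives $\|c_\sigma\|_{i_\sigma}=K_\sigma\|c_\sigma\|_0^2>0$. Choose $y\in Y_0$ and $y'\in Y_{i_\sigma}$ with $\|c_\sigma\|_0\in[y,\Gamma y]$ and $\|c_\sigma\|_{i_\sigma}\in[y',\Gamma y']$, and join them by an edge labeled $\sigma$. Then
\begin{equation}
\label{eq:edge}
\bigl|\,2^\sigma\log K-(\log y'-2\log y)\,\bigr|\leq 2\log\Gamma .
\end{equation}
Suppose that the multigraph has a cycle, possibly of length two. Add the expressions inside the absolute value in~(\ref{eq:edge}) along the cycle, with alternating signs. The length of the cycle is even, so the terms which belong to its vertices cancel. As there are at most $r$ edges, we obtain
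\[
\Bigl|\sum_{\sigma\text{ on the cycle}}\pm2^\sigma\Bigr|\log K\leq 2r\log\Gamma<\log K .
\]
This is impossible, because a nonempty signed sum of distinct powers of two is a nonzero integer. Hence the multigraph is a forest, and it has at most $\max\{0,(n+1)(w-z)-1\}$ edges.

Altogether, the number of bad indices is at most
\[
z+\max\{0,\,(n+1)(w-z)-1\}<(n+1)w=(n^2-1)\tau. \qedhere
\]
\end{proof}

\subsection{Schemes with the Optimal Exponent}

\begin{theorem}
\label{thm:many}
Let $n,t\geq 2$ be fixed integers with $2^{t-1}\geq(n^2-1)(t-1)$. Then
\[
s(m,n,t)\leq m^{1/t}\,2^{O(\sqrt{\log m})}.
\]
Together with~(\ref{eq:info}), this gives $s(m,n,t)=m^{1/t+o(1)}$.
\end{theorem}

\begin{proof}
Construct $\cD_P$ with the vectors of Lemma~\ref{lm:fewbad}. The empty set is stored by the all-zero word. Any other set of at most $n$ blocks can be listed as $x_1,\ldots,x_n$, with repetitions. Since $r\geq(n^2-1)\tau$, some index is not bad for this list, and the set can be stored by Lemma~\ref{lm:notbad}.

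The system has at least $h^{td-2}/d$ blocks. Its number of points is
\[
\tau h^d+r(2\Lambda h+1)^d\leq 2^t(3\Lambda h)^d,
\]
where $\Lambda$ depends only on $n$ and $t$. For large $m$, take $d=\lceil\sqrt{\log m}\,\rceil$ and $h=\lceil(dm)^{1/(td-2)}\rceil$. Then there are at least $m$ blocks, and
\[
s(m,n,t)\leq 2^t(6\Lambda)^d(dm)^{\frac{d}{td-2}}=2^{O(d)}\,m^{\frac1t+O(\frac1d)}=m^{1/t}\,2^{O(\sqrt{\log m})}. \qedhere
\]
\end{proof}

\begin{remark}
Only the last probe of these schemes is adaptive. The constant $\Lambda$ is very large, so Theorem~\ref{thm:many}, unlike Theorem~\ref{thm:two}, is of asymptotic interest only.
\end{remark}

\begin{example}
Theorem~\ref{thm:many} applies for $t\geq5$ when $n=2$, for $t\geq 7$ when $n=3$, and for $t\geq 8$ when $n=4$. The next table lists the exponents of $m$ in the bounds on $s(m,2,t)$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$t$ & lower bound & previous upper bound & new upper bound\\ \hline\hline
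2 & $4/7$~\cite{RSS} & $2/3$~\cite{RRR} & $11/17$\\ \hline
3 & $1/3$~\cite{BMRV} & $2/5$~\cite{LMNR} & --\\ \hline
4 & $1/4$~\cite{BMRV} & $4/15$~\cite{LMNR} & --\\ \hline
$\geq 5$ & $1/t$~\cite{BMRV} & $1/(t-2^{2-t})$~\cite{LMNR} & $1/t+o(1)$\\ \hline
\end{tabular}
\end{center}
\end{example}

Let $t^*(n)$ be the least positive integer such that $s(m,n,t)=m^{1/t+o(1)}$ for every fixed $t\geq t^*(n)$. Its existence follows from Theorem~\ref{thm:many}, and we can determine its order of magnitude.

\begin{corollary}
\label{cor:threshold}
We have $3\leq t^*(2)\leq 5$, and as $n$ tends to infinity,
\[
\left(\tfrac12-o(1)\right)\log n\leq t^*(n)\leq 2\log n+\log\log n+O(1).
\]
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:many}, since $2^\tau/\tau$ is nondecreasing on the positive integers. The bound $s(m,2,2)=\Omega(m^{4/7})$ of~\cite{RSS} gives $t^*(2)\geq 3$. If $t\geq 3$ and $n>t4^t$, then the exponent in~(\ref{eq:GR}) is larger than $1/t$, and hence $t^*(n)>t$.
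\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We treated membership schemes as transversal systems from which small configurations are excluded. For two probes, a design based on a cubic norm form gives $s(m,2,2)=O(m^{11/17})$, which disproves the conjecture of Radhakrishnan, Raman, and Rao. For more probes, systems based on spheres attain the information-theoretic exponent for every $n$ and all but $O(\log n)$ values of $t$.

We have not determined the exponent for two elements and $t\in\{2,3,4\}$, nor the constant in Corollary~\ref{cor:threshold}. This leaves the following problems.
\begin{enumerate}
\item Find the exponent of $s(m,2,2)$, which is now between $4/7$ and $11/17$. A related extremal question is the largest number of blocks in a separated design with a given number of points.
\item Decide whether $s(m,2,t)=m^{1/t+o(1)}$ for $t=3$ and for $t=4$.
\item Find the limit of $t^*(n)/\log n$, if it exists.
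\item Decide whether the factor $2^{O(\sqrt{\log m})}$ in Theorem~\ref{thm:many} can be replaced by a constant.
\end{enumerate}

\appendix

\begin{proof}[Proof of Lemma~\ref{lm:scales}]
There are finitely many representations of a vector of $\cC$ as a linear combination of linearly independent vectors of $\cC$. Let $\Gamma\geq 1$ be an upper bound on the sum of the absolute values of the coefficients in all of them.

Given a seminorm, list $\cC$ in nondecreasing order of the seminorm, and select each vector which is not in the span of its predecessors. The selected vectors are linearly independent, so there are at most $w$ of them. The vectors of seminorm zero come first and span a space of dimension at least $z$, so at least $z$ of the selected vectors have seminorm zero. Let $Y$ be the set of positive seminorms of selected vectors. Then $|Y|\leq w-z$.

Let $c\in\cC$ satisfy $\|c\|>0$. It is a linear combination of the selected vectors which do not come after it in the list. Let $y$ be the largest seminorm of these vectors. The order of the list gives $y\leq\|c\|$, and the triangle inequality gives $\|c\|\leq\Gamma y$. In particular $y>0$, and so $y\in Y$.
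\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} S. Aggarwal, D. Kesh, and D. Singal, ``Lower bounds for restricted schemes in the two-adaptive bitprobe model,'' arXiv:2204.03266, 2022.

\bibitem{AF} N. Alon and U. Feige, ``On the power of two, three and four probes,'' in \emph{Proc. SODA}, 2009, pp. 346--354.

\bibitem{BK} M. G. A. H. Baig and D. Kesh, ``Two new schemes in the bitprobe model,'' in \emph{Proc. WALCOM}, 2018, pp. 68--79.

\bibitem{BKS} M. G. A. H. Baig, D. Kesh, and C. Sodani, ``An improved scheme in the two query adaptive bitprobe model,'' arXiv:1812.04802, 2018.

\bibitem{Behrend} F. A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol. 32, pp. 331--332, 1946.

\bibitem{BMRV} H. Buhrman, P. B. Miltersen, J. Radhakrishnan, and S. Venkatesh, ``Are bitvectors optimal?'' \emph{SIAM J. Comput.}, vol. 31, no. 6, pp. 1723--1744, 2002.

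\bibitem{DRV} P. Dey, J. Radhakrishnan, and S. Velusamy, ``Improved explicit data structures in the bit-probe model using error-correcting codes,'' in \emph{Proc. MFCS}, 2020, article 28.

\bibitem{DPR} S. S. Dhamapurkar, S. V. Pawar, and J. Radhakrishnan, ``Set membership with two classical and quantum bit probes,'' in \emph{Proc. ICALP}, 2022; arXiv:2112.14954.

\bibitem{GR} M. Garg and J. Radhakrishnan, ``Set membership with a few bit probes,'' in \emph{Proc. SODA}, 2015; arXiv:1504.02035.

\bibitem{Kesh} D. Kesh, ``Space complexity of two adaptive bitprobe schemes storing three elements,'' in \emph{Proc. FSTTCS}, 2018.

\bibitem{KS} D. Kesh and V. S. Sharma, ``On the bitprobe complexity of two probe adaptive schemes storing two elements,'' in \emph{Proc. CALDAM}, 2019.

\bibitem{KRS} J. Koll\'ar, L. R\'onyai, and T. Szab\'o, ``Norm-graphs and bipartite Tur\'an numbers,'' \emph{Combinatorica}, vol. 16, pp. 399--406, 1996.

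\bibitem{LU} F. Lazebnik and V. A. Ustimenko, ``Explicit construction of graphs with an arbitrary large girth and of large size,'' \emph{Discrete Appl. Math.}, vol. 60, pp. 275--284, 1995.

\bibitem{LMNR} M. Lewenstein, J. I. Munro, P. K. Nicholson, and V. Raman, ``Improved explicit data structures in the bitprobe model,'' in \emph{Proc. ESA}, 2014.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge University Press, 1997.

\bibitem{NRR} P. K. Nicholson, V. Raman, and S. S. Rao, ``A survey of data structures in the bitprobe model,'' in \emph{Space-Efficient Data Structures, Streams, and Algorithms}. Springer, 2013.

\bibitem{RRR} J. Radhakrishnan, V. Raman, and S. S. Rao, ``Explicit deterministic constructions for membership in the bitprobe model,'' in \emph{Proc. ESA}, 2001.

\bibitem{RSS} J. Radhakrishnan, S. Shah, and S. Shannigrahi, ``Data structures for storing small sets in the bitprobe model,'' in \emph{Proc. ESA}, 2010.

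\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, ``Triple systems with no six points carrying three triangles,'' in \emph{Combinatorics}, Colloq. Math. Soc. J\'anos Bolyai, vol. 18, 1978, pp. 939--945.

\bibitem{SE} N. Silberstein and T. Etzion, ``Optimal fractional repetition codes based on graphs and designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 8, 2015; arXiv:1401.4734.

\end{thebibliography}

\end{document}
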